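\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathcal Q}}
\def\supp{{\operatorname{supp}}}

\begin{document}

\title[Loomis--Whitney and decoupling]{The Loomis--Whitney inequality and decoupling for the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Demeter's supercritical $l^2$ decoupling estimate for the paraboloid, in every dimension. The proof covers the whole Bourgain--Demeter range. Its only geometric input is the Loomis--Whitney inequality, which we apply directly to $l^2$ sums of local norms. It uses no multilinear Kakeya or restriction theorem, no wave packets and no pigeonholing.
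\end{abstract}
\maketitle

\section{The decoupling phenomenon}

Fix $n\ge2$, put $d=n-1$, and consider the piece of paraboloid
$$P^{n-1}=\{(\xi,|\xi|^2):\ \xi\in[-1/2,1/2]^d\}\subset\R^n .$$
For $0<\delta\le1$ let $\mathcal P_\delta$ consist of the sets
\begin{equation}\label{caps}
\theta=\Big\{(\xi,\eta):\ \xi\in c+\big[-\tfrac{\delta^{1/2}}2,\tfrac{\delta^{1/2}}2\big]^d,\ \big|\eta-|\xi|^2\big|\le2\delta\Big\},
\end{equation}
with $c\in\frac{\delta^{1/2}}2\Z^d\cap[-1/2,1/2]^d$. Their union $\mathcal N_\delta$ is a neighborhood of $P^{n-1}$ of thickness about $\delta$. For $f\in L^2(\R^n)$ define $f_\theta$ by $\widehat{f_\theta}=1_\theta\widehat f$. Our goal is a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 2.1]{De}}]\label{demeter}
If $\supp(\widehat f)\subset\mathcal N_\delta$, $p>\frac{2(n+2)}{n-1}$ and $\epsilon>0$, then
$$\|f\|_p\le C_{n,p,\epsilon}\,\delta^{-\frac{n-1}4+\frac{n+1}{2p}-\epsilon}\Big(\sum_{\theta\in\mathcal P_\delta}\|f_\theta\|_p^2\Big)^{1/2}.$$
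\end{theorem}

Estimates of this kind originate with Wolff \cite{Wo}. Demeter's proof develops the wave packet and incidence arguments of \cite{Wo} and \cite{LaW}. It also takes as input Bourgain's decoupling at $p=\frac{2n}{n-1}$ \cite{Bo}, which rests on the multilinear restriction theorem of Bennett, Carbery and Tao \cite{BCT}.

Soon afterwards Bourgain and Demeter \cite{BD1} reached the Stein--Tomas index $\frac{2(n+1)}{n-1}$. The streamlined version of their argument in \cite{BD2} is the closest predecessor of this paper; see also the survey \cite{Gu3}. It starts from the multilinear Kakeya inequality of \cite{BCT}, for which Guth \cite{Gu1} found a short proof. For $n=2$ there are other approaches \cite{Li}, \cite{GLYZ}, \cite{GMW}, \cite{Du}, some with much better constants. As far as we know, all earlier proofs valid in every dimension pass through a multilinear Kakeya or restriction theorem.

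We will need only the classical inequality below, which is proved by repeated use of H\"older's inequality.

\begin{theorem}[Loomis--Whitney \cite{LW}, Gagliardo \cite{Ga}]\label{LW}
Let $v_1,\dots,v_n$ be a basis of $\R^n$ and let $g_1,\dots,g_n\ge0$ be integrable on $\R^n$. Then
$$\int_{\R^n}\prod_{j=1}^n\Big(\int_\R g_j(y+sv_j)\,ds\Big)^{1/d}dy\le|\det(v_1,\dots,v_n)|^{-1/d}\prod_{j=1}^n\|g_j\|_1^{1/d}.$$
\end{theorem}

The usual statement is for the standard basis. A linear change of variables produces the factor $|\det|^{1-n/d}=|\det|^{-1/d}$.

\section{Main result}

It is convenient to allow arbitrary caps of roughly the right size. For $a\in\R^d$ and $h>0$ let
$$\Theta(a,h)=\{(\xi,\eta)\in\R^d\times\R:\ |\xi-a|\le h,\ \big|\eta-|\xi|^2\big|\le h^2\}.$$

\begin{definition}
Let $N,A\ge1$. An $(N,A)$-family is a finite collection of functions $f_\theta\in L^2(\R^{d+1})$, together with points $a_\theta\in\R^d$, such that
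$$|a_\theta|\le A,\qquad \supp(\widehat{f_\theta})\subset\Theta(a_\theta,A/N),$$
and every ball of radius $1/N$ contains $a_\theta$ for at most $A$ indices $\theta$.
\end{definition}

We prove the Bourgain--Demeter theorem in the following form.

\begin{theorem}\label{main}
Let $d\ge1$, $2\le p\le\infty$ and $\epsilon>0$. Every $(N,A)$-family satisfies
\begin{equation}\label{dec}
\Big\|\sum_\theta f_\theta\Big\|_p\le C_{d,p,A,\epsilon}\,N^\epsilon\Big(1+N^{\frac d2-\frac{d+2}p}\Big)\Big(\sum_\theta\|f_\theta\|_p^2\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{demeter}]
The centers in \eqref{caps} are $c=\frac{\delta^{1/2}}2(j_1,\dots,j_d)$ with $|j_i|\le J$, for some integer $J$. The sets $\theta$ for which every $j_i$ has the parity of $J$ tile $\mathcal N_\delta$, up to a null set. The corresponding functions $f_\theta$ therefore add up to $f$. They form a $(\delta^{-1/2},A)$-family with $A$ depending only on $n$. Now apply \eqref{dec}, noting that $\frac d2-\frac{d+2}p>0$.
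\end{proof}

Much of the outline of the proof is borrowed. The split into a broad and a narrow part is due to Bourgain and Guth \cite{BG}. We treat the narrow part by lower dimensional decoupling, as in \cite{Bo}, \cite{BD1} and \cite{Gu2}. The cycle of ball inflation, H\"older's inequality and $L^2$ orthogonality comes from \cite{BD1}, \cite{BDG} and \cite{BD2}. Using Loomis--Whitney once at each scale is the idea of \cite{Gu1}; see also \cite{Be}. Formulations with global norms and arbitrary families appear, for example, in \cite{GLYZ}.

The main simplification is Lemma \ref{step}. The multilinear Kakeya inequality concerns sums of indicator functions of tubes, whereas decoupling leads to $l^2$ sums of local $L^q$ norms. In \cite[Theorem 9.2]{BD2} the two are connected by discarding small terms, pigeonholing the others, passing from $l^2$ to $l^q$ and back, and majorizing by tubes. Theorem \ref{LW}, however, applies to any functions that are nearly constant in prescribed directions, no matter how they were built. We apply it to the $l^2$ sums themselves, and Minkowski's inequality returns the same sums at the next scale. This single lemma replaces both the proof of multilinear Kakeya and the deduction of ball inflation from it.

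Since the constant in that lemma is explicit, we can also make the broad--narrow split just once, at a scale that is a small power of $N$. As a result we need no multilinear decoupling constants, and no separate induction comparing them with the linear ones.

\section{Parabolic rescaling and a reformulation of the problem}

From here on $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $n$, on the Lebesgue exponent, on $A$, and on the integer $m$ introduced below. We write $X\sim Y$ if $X\lesssim Y\lesssim X$, and $X\lessapprox Y$ if $X\lesssim_\epsilon N^\epsilon Y$ for every $\epsilon>0$. By an $r$-family we mean an $(r,A')$-family with $A'\lesssim1$.

Given $a\in\R^d$, $h>0$ and an orthogonal matrix $O$, the affine map
\begin{equation}\label{sym}
\Lambda(\xi,\eta)=\big(h^{-1}O(\xi-a),\ h^{-2}(\eta-2a\cdot\xi+|a|^2)\big)
\end{equation}
multiplies $\eta-|\xi|^2$ by $h^{-2}$. It thus sends $\Theta(a',h')$ to $\Theta(h^{-1}O(a'-a),h'/h)$. Transporting Fourier transforms by $\Lambda$ multiplies the $L^p$ norms of all functions by the same factor, so it has no effect on decoupling inequalities.

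Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ equals $1$ on $\Theta(0,1)$ and is supported in $\Theta(0,2)$. Define $\widehat{\varphi_{a,h}}=\widehat\varphi\circ\Lambda$, with $O$ the identity. This equals $1$ on $\Theta(a,h)$ and is supported in $\Theta(a,2h)$. Moreover
\begin{equation}\label{kernel}
|\varphi_{a,h}(x,t)|=h^{d+2}\,|\varphi(h(x+2ta),h^2t)|,\qquad (x,t)\in\R^d\times\R .
\end{equation}

\begin{lemma}\label{interp}
In each dimension, it suffices to prove Theorem \ref{main} for $p=\frac{2(d+2)}d$.
\end{lemma}

\begin{proof}
Inequality \eqref{dec} holds for $p=2$ by Plancherel. It holds for $p=\infty$ by Cauchy--Schwarz, as there are $O(N^d)$ indices. Consider the linear operator
$$T(g_\theta)_\theta=\sum_\theta g_\theta*\varphi_{a_\theta,A/N}.$$
For $g_\theta\in L^2$ the summands form an $(N,2A)$-family, and each kernel has $L^1$ norm $\|\varphi\|_1$. If \eqref{dec} is known at $\frac{2(d+2)}d$, then the norm of $T:l^2(L^p)\to L^p$ is $\lessapprox1$ for $p=2$ and for $p=\frac{2(d+2)}d$, and it is $\lesssim N^{d/2}$ for $p=\infty$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives the constant in \eqref{dec} for all the exponents in between. Finally, $T(f_\theta)_\theta=\sum_\theta f_\theta$.
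\end{proof}

In the rest of the proof
$$p=\frac{2(d+2)}d,\qquad q=\frac{2(d+2)}{d+1}.$$
These exponents satisfy $2<q<p$ and
\begin{equation}\label{pq}
\frac qd=\frac pn,\qquad \frac1q=\frac12\Big(\frac12+\frac1p\Big).
\end{equation}
We argue by induction on $d$. If $d\ge2$ we assume Theorem \ref{main} in dimension $d-1$, and if $d=1$ we assume nothing.

Write $f=\sum_\theta f_\theta$ and normalize so that $\sum_\theta\|f_\theta\|_p^2=1$. Let $\gamma$ be the infimum of the numbers $\beta\ge0$ with the following property: for each $A$ there is $C$ such that $\|f\|_p\le CN^\beta$ for all $N$ and all normalized $(N,A)$-families. By the triangle inequality and Cauchy--Schwarz, $\gamma\le d/2$. We have to show that $\gamma=0$, and this will come from a self-improving estimate.

\begin{proposition}\label{improve}
Let $m\ge2$ be an integer. Let $K$ be the largest power of $2$ with $K^{m2^m}\le N$, and let $L=K^m$. Every normalized $(N,A)$-family satisfies
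$$\|f\|_p\lessapprox N^\gamma\big(K^{-\gamma}+L^{n^2-m\gamma/2}\big).$$
\end{proposition}

Let us first see why this is enough. Suppose $\gamma>0$, and choose $m$, independently of $A$, with $m\gamma/2\ge n^2+\gamma$. Then
$$\|f\|_p\lessapprox(N/K)^\gamma\lesssim N^{\gamma(1-\frac1{m2^m})},$$
contrary to the definition of $\gamma$. So $\gamma=0$, and Lemma \ref{interp} gives Theorem \ref{main} in dimension $d$.

\medskip

It remains to prove the proposition, so we fix $m$ and the family. For a power of two $r\in[1,N]$, let $\Q_r$ be the set of half-open dyadic cubes $\tau\subset\R^d$ of side $1/r$ that contain some $a_\theta$. There are $O(r^d)$ of them. Let $a_\tau$ be the center of $\tau$, and put
$$f_\tau=\sum_{\theta:\,a_\theta\in\tau}f_\theta,\qquad v_\tau=(-2a_\tau,1)\in\R^n .$$
Then $|v_\tau|\lesssim1$ and $\supp(\widehat{f_\tau})\subset\Theta(a_\tau,(A+d)/r)$.

The map \eqref{sym} with $a=a_\tau$ and $h=1/r$ turns the summands of $f_\tau$ into an $(N/r)$-family. Applying the definition of $\gamma$ for each $\tau$ and summing the squares, we get
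\begin{equation}\label{rescale}
\Big(\sum_{\tau\in\Q_r}\|f_\tau\|_p^2\Big)^{1/2}\lessapprox(N/r)^\gamma .
\end{equation}

\section{Weights and local norms}

Fix a Schwartz function $\psi$ on $\R^n$ with $|\psi|\ge1$ on $B(0,1)$ and $\supp(\widehat\psi)\subset B(0,1)$. Let $w$ be the multiple of $|\psi|^2*(1+|\cdot|)^{-2n}$ that has integral $1$, and set $w_\rho(z)=\rho^{-n}w(z/\rho)$. Then
$$w_\rho(z)\sim\rho^{-n}(1+|z|/\rho)^{-2n},\qquad\supp(\widehat{w_\rho})\subset B(0,2/\rho).$$
For $\tau\in\Q_r$ let
$$\omega_\tau(x,t)=c_n\,r^{-d-2}\Big(1+\frac{|x+2ta_\tau|}r+\frac{|t|}{r^2}\Big)^{-4n},$$
again with integral $1$. We have $f_\tau=f_\tau*\varphi_{a_\tau,(A+d)/r}$, so \eqref{kernel} and Cauchy--Schwarz give
\begin{equation}\label{const}
|f_\tau|^2\lesssim|f_\tau|^2*\omega_\tau .
\end{equation}
We will also use
\begin{equation}\label{conv}
w_\rho*w_R\lesssim w_R\quad(\rho\le R),\qquad\quad\omega_\tau*w_{r^2}\lesssim w_{r^2}.
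\end{equation}
The first bound is clear at points with $|z|\le R$. If $|z|>R$, one of the two factors in $w_\rho(y)w_R(z-y)$ has an argument of length at least $|z|/2$, and that factor is $\lesssim w_R(z)$. The second bound follows from $w_{r^2}(z-y)\lesssim(1+|y|/r^2)^{2n}w_{r^2}(z)$ and $\int(1+|y|/r^2)^{2n}\omega_\tau(y)\,dy\lesssim1$.

For $\alpha\in\Q_L$, a power of two $r\in[L,N]$, a radius $\rho\ge1$ and $u\in\{2,q,p\}$, define a function on $\R^n$ by
$$S_u(\alpha;r,\rho)=\Big(\sum_{\tau\in\Q_r,\ \tau\subset\alpha}\big(|f_\tau|^u*\omega_\tau*w_\rho\big)^{2/u}\Big)^{1/2}.$$
Its value at $z$ is an $l^2$ sum of $L^u$ norms of the functions $f_\tau$, each taken with respect to a probability measure concentrated near $z$.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] For fixed $\alpha,r,\rho$ we have $S_2\le S_q\le(S_2S_p)^{1/2}\le S_p$.
\item[(ii)] $\|S_p(\alpha;r,\rho)\|_p\lessapprox(N/r)^\gamma$.
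\item[(iii)] If $r^2\le N$, then $S_2(\alpha;r,r^2)\lesssim S_2(\alpha;r^2,r^2)$.
\item[(iv)] If $|y-z|\le L$, then $|f_\alpha(y)|\lesssim S_2(\alpha;L,L)(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality, with the second identity in \eqref{pq}, followed by Cauchy--Schwarz in $\tau$.

The triangle inequality in $L^{p/2}$ gives $\|S_p\|_p^2\le\sum_\tau\|f_\tau\|_p^2$, so (ii) follows from \eqref{rescale}.

For (iii), let $\tau',\tau''\in\Q_{r^2}$. Comparing Fourier supports, we see that $(f_{\tau'}\overline{f_{\tau''}})*w_{r^2}=0$ unless $|a_{\tau'}-a_{\tau''}|\lesssim r^{-2}$. Each $\tau'$ has $O(1)$ such neighbors $\tau''$. Using \eqref{conv}, then this orthogonality, then \eqref{const}, we obtain for $\tau\in\Q_r$
\begin{align*}
|f_\tau|^2*\omega_\tau*w_{r^2}\lesssim|f_\tau|^2*w_{r^2}&\lesssim\sum_{\tau'\subset\tau}|f_{\tau'}|^2*w_{r^2}\\
&\lesssim\sum_{\tau'\subset\tau}|f_{\tau'}|^2*\omega_{\tau'}*w_{r^2}.
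\end{align*}
Now sum over $\tau\subset\alpha$.

For (iv), note that a translation of length $O(L)$ changes $\omega_\alpha$ by a bounded factor. The values of $G=|f_\alpha|^2*\omega_\alpha$ on $B(z,L)$ are thus comparable to each other. Hence $|f_\alpha(y)|^2\lesssim G(y)\lesssim G*w_L(z)$.
\end{proof}

\section{Ball inflation via Loomis--Whitney}

Call a tuple $(\alpha_1,\dots,\alpha_n)$ of cubes in $\Q_L$ \emph{transverse} if
$$|\det(v_{\alpha_1},\dots,v_{\alpha_n})|\ge K^{-d}.$$
For such a tuple we write
$$M_u(r,\rho)=\Big\|\prod_{j=1}^nS_u(\alpha_j;r,\rho)^{1/n}\Big\|_p .$$

\begin{lemma}\label{step}
If $L\rho\le r^2$, then $M_q(r,\rho)^p\lesssim K\,M_q(r,L\rho)^p$.
\end{lemma}

\begin{proof}
Put $R=L\rho$, $v_j=v_{\alpha_j}$ and $H_j=S_q(\alpha_j;r,\rho)^q$. We first check that
\begin{equation}\label{slow}
H_j(y+sv_j)\sim H_j(y)\qquad\text{for }y\in\R^n,\ 0\le s\le R .
\end{equation}
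Let $\tau\in\Q_r$ lie in $\alpha_j$, and write $sv_j=sv_\tau+s(v_j-v_\tau)$. Translation by $sv_\tau$ preserves $x+2ta_\tau$ and moves $t$ by at most $r^2$, so it changes $\omega_\tau$ by a bounded factor. The vector $s(v_j-v_\tau)$ has length $O(R/L)=O(\rho)$, so translation by it changes $w_\rho$ by a bounded factor. Therefore translation by $sv_j$ changes $\omega_\tau*w_\rho$ by a bounded factor, uniformly in $\tau$. This gives \eqref{slow}.

Fix $z\in\R^n$. Let $B=B(z,R)$ and $B'=B(z,CR)$, where $C=1+\max_j|v_j|$. By \eqref{slow},
$$H_j(y)\lesssim\frac1R\int_\R(1_{B'}H_j)(y+sv_j)\,ds\qquad\text{for }y\in B .$$
Theorem \ref{LW} and transversality now yield
\begin{equation}\label{local}
\frac1{|B|}\int_B\prod_{j=1}^nH_j^{1/d}\lesssim K\prod_{j=1}^n\Big(\frac1{R^n}\int_{B'}H_j\Big)^{1/d}\lesssim K\prod_{j=1}^n\big(H_j*w_R(z)\big)^{1/d}.
\end{equation}
The powers of $R$ match because $n+\frac nd=\frac{n^2}d$.

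Next apply Minkowski's inequality in $L^{q/2}(w_R(z-y)\,dy)$, followed by \eqref{conv}:
$$(H_j*w_R)^{2/q}\le\sum_{\tau\subset\alpha_j}\big(|f_\tau|^q*\omega_\tau*w_\rho*w_R\big)^{2/q}\lesssim S_q(\alpha_j;r,R)^2 .$$
Insert this in \eqref{local} and integrate in $z$. Since $q/d=p/n$, the result is the inequality we wanted.
\end{proof}

\section{Reduction to transverse cubes}\label{secbroad}

Define
$$b(z)=\max_{(\alpha_1,\dots,\alpha_n)\text{ transverse}}\ \prod_{j=1}^nS_2(\alpha_j;L,L)(z)^{1/n},$$
with $b=0$ if there is no transverse tuple.

\begin{lemma}\label{broad}
We have $\|f\|_p\lessapprox(N/K)^\gamma+L^d\|b\|_p$.
\end{lemma}

\begin{proof}
Fix $z\in\R^n$ and let $B=B(z,K^2)$. Call $\alpha\in\Q_L$ \emph{large} if $S_2(\alpha;L,L)(z)>b(z)$. By the definition of $b$, no tuple of large cubes is transverse.

It follows that the centers of the large cubes lie within $1/K$ of some affine hyperplane $V\subset\R^d$. Otherwise we could pick such centers $a_1,\dots,a_n$ one after another, each at distance more than $1/K$ from the affine span of the earlier ones. The determinant of the vectors $(-2a_j,1)$ would then have absolute value
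$$2^d|\det(a_2-a_1,\dots,a_n-a_1)|\ge K^{-d}.$$

Let $\Sigma$ be the set of cubes $\sigma\in\Q_K$ that contain a large cube. The difference $f-\sum_{\sigma\in\Sigma}f_\sigma$ is a sum of $O(L^d)$ functions $f_\alpha$ with $\alpha$ not large. As $K^2\le L$, Lemma \ref{basic}(iv) gives
\begin{equation}\label{split}
|f|\lesssim\Big|\sum_{\sigma\in\Sigma}f_\sigma\Big|+L^db(z)\qquad\text{on }B .
\end{equation}

Let $g_\sigma(y)=\psi((y-z)/K^2)f_\sigma(y)$. We claim that, uniformly in $z$,
\begin{equation}\label{narrow}
\Big\|\sum_{\sigma\in\Sigma}g_\sigma\Big\|_p\lessapprox\Big(\sum_{\sigma\in\Sigma}\|g_\sigma\|_p^2\Big)^{1/2}.
\end{equation}
If $d=1$, then $V$ is a point and $\Sigma$ has $O(1)$ elements, so this is trivial.

Suppose $d\ge2$ and $\Sigma\ne\emptyset$. The cutoff enlarges Fourier supports by at most $K^{-2}$, so $\widehat{g_\sigma}$ is supported in $\Theta(a_\sigma,O(1/K))$. Apply \eqref{sym} with $h=1$, with $a$ the center of one cube in $\Sigma$, and with an orthogonal matrix sending the normal of $V$ to the last coordinate vector. After this the points $a_\sigma$ are still $1/K$ separated, their last coordinates are $O(1/K)$, and $|\xi_d|\lesssim1/K$ on all the Fourier supports. Writing $\xi=(\xi',\xi_d)$, we have on these supports
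$$\big|\eta-|\xi'|^2\big|\le\big|\eta-|\xi|^2\big|+\xi_d^2\lesssim K^{-2}.$$
So for each fixed $x_d$, the functions $(x',t)\mapsto g_\sigma(x',x_d,t)$ form a $K$-family in dimension $d-1$. Since $p<\frac{2(d+1)}{d-1}$, the induction hypothesis gives \eqref{narrow} on each slice. Taking $L^p$ norms in $x_d$ and using Minkowski's inequality proves the claim.

On $B$ we have $|\psi((y-z)/K^2)|\ge1$, and on all of $\R^n$ we have $|\psi((y-z)/K^2)|^p\lesssim|B|\,w_{K^2}(z-y)$. Thus \eqref{split} and \eqref{narrow} imply
$$\Big(\frac1{|B|}\int_B|f|^p\Big)^{1/p}\lessapprox\Big(\sum_{\sigma\in\Q_K}\big(|f_\sigma|^p*w_{K^2}(z)\big)^{2/p}\Big)^{1/2}+L^db(z).$$
Neither $V$ nor $\Sigma$ appears here, and we may take $L^p$ norms in $z$. The left side becomes $\|f\|_p$. By Minkowski's inequality the first term on the right contributes at most $(\sum_{\sigma\in\Q_K}\|f_\sigma\|_p^2)^{1/2}$, to which \eqref{rescale} applies.
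\end{proof}

\section{Proof of Proposition \ref{improve}}

Fix a transverse tuple. For $0\le k\le m$ let
$$r_k=L^{2^k},\qquad E_k=N^{-\gamma}M_2(r_k,r_k).$$
Our choice of $K$ guarantees that $r_m\le N$. By H\"older's inequality and Lemma \ref{basic}(i),(ii),
\begin{equation}\label{trivial}
M_2(r,\rho)\le M_p(r,\rho)\lessapprox(N/r)^\gamma .
\end{equation}
In particular $E_m\lessapprox1$.

Let $k<m$ and $r=r_k$. It takes $2^k$ applications of Lemma \ref{step} to increase $\rho$ from $r$ to $r^2$, and each one costs a factor $O(K^{1/p})=O(K)$. Combining this with Lemma \ref{basic}(i),(iii) and \eqref{trivial}, we find
\begin{align*}
M_2(r,r)\le M_q(r,r)&\lesssim K^{2^k}M_q(r,r^2)\\
&\le K^{2^k}M_2(r,r^2)^{1/2}M_p(r,r^2)^{1/2}\\
&\lessapprox K^{2^k}M_2(r^2,r^2)^{1/2}(N/r)^{\gamma/2}.
\end{align*}
Dividing by $N^\gamma$ and raising to the power $2^{-k}$ gives
$$E_k^{2^{-k}}\lessapprox KL^{-\gamma/2}\,E_{k+1}^{2^{-k-1}}.$$
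We chain these $m$ inequalities and recall that $K^m=L$. The outcome is $E_0\lessapprox L^{1-m\gamma/2}$, that is,
$$M_2(L,L)\lessapprox N^\gamma L^{1-m\gamma/2}.$$
The number of steps depends only on $m$, so the accumulated constants are harmless.

There are $O(L^{dn})$ transverse tuples, and hence $\|b\|_p\lessapprox N^\gamma L^{dn+1-m\gamma/2}$. Since $d+dn+1=n^2$, Lemma \ref{broad} gives
$$\|f\|_p\lessapprox N^\gamma\big(K^{-\gamma}+L^{n^2-m\gamma/2}\big).$$
This proves Proposition \ref{improve}, and with it Theorems \ref{main} and \ref{demeter}.\qed

\medskip

The definiteness of the form $|\xi|^2$ mattered only in Section \ref{secbroad}. Some step that uses it is unavoidable, even in the range of Theorem \ref{demeter}. Indeed, the surface $\eta=\xi_1\xi_2$ in $\R^3$ contains the $\xi_1$ axis. The functions $e^{2\pi ijx_1/N}\psi(N^{-2}(x,t))$, $1\le j\le N$, show that its decoupling constant in $L^p$ is $\gtrsim N^{\frac12-\frac1p}$. For $5<p<6$ this exceeds the bound $N^{1-\frac4p+\epsilon}$ that Theorem \ref{demeter} gives for the paraboloid, once $\epsilon$ is small.

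\end{document}
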